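# The future of Tsallis holographic dark energy with event horizon cutoff in modified gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Tsallis holographic dark energy with event horizon cutoff, together with dust, in gravity with $f(R)=R+\lambda R^2-\sigma\mu/R$. Astashenok and Tepliakov found numerically that this model has growing oscillations of the Hubble parameter and singularities within a few Hubble times. We construct exact monotone functions of the cosmological equations. For $\mu=0$ they classify the future of all expanding solutions for every Tsallis exponent $1\le\gamma<2$. The Big Rip never occurs, but for all parameters an open set of solutions reaches a singularity at finite scale factor. For $\gamma=1$, holographic constant $C\ge1$, $\sigma=+1$ and $0<27\mu\lambda^2<1$, almost every solution is singular. For $\gamma=C=1$ and the initial data studied before, the oscillations are damped when $\mu=0$, and the time to the singularity is asymptotic to an explicit multiple of $1/\mu$ as $\mu\to0$. We also identify a sign error in the earlier evolution equation that turns damping into growth.

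**Keywords:** dark energy; holographic energy; modified gravity; future singularities.

## 1. Introduction

In general relativity (GR) ordinary matter slows the expansion of the Universe. Supernova observations show that the expansion accelerates [1], so one needs either a new component or a new law of gravity.

Holographic dark energy ties the density of the new component to an infrared cutoff $L$, for which Li proposed the future event horizon [2]. With Tsallis entropy the density becomes $3C^2L^{2\gamma-4}$ [3]. The future of this model in GR is known [2,4–6]. For $\gamma=1$ it is a Big Rip, de Sitter space or a power law, according as $C<1$, $C=1$ or $C>1$. For $1<\gamma<2$, Yerokhin [5] and Kumar et al. [6] showed that a solution in which $L$ really is the event horizon either is singular or approaches an unstable de Sitter state. Their arguments use the algebraic Friedmann equation.

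The simplest new law of gravity is $f(R)$ theory, with the Starobinsky [7] and Nojiri–Odintsov [8] models as standard examples. The $R^2$ term removes future singularities in many dark energy models [9]. Alho, Carloni and Uggla described the global vacuum dynamics of $R+\lambda R^2$, using monotone functions among other tools [10]. The local form of the singularity at a zero of $f_{RR}$ is given in [11].

Astashenok and Tepliakov [12] used Tsallis dark energy with event horizon cutoff as a source in Nojiri–Odintsov gravity. From numerical solutions they concluded that $H$ oscillates with growing amplitude, and that singularities are typical and can come early. We know of no global analysis of this system, in which the Friedmann equation is of second order in $H$.

We give such an analysis here. Section 2 presents the equations. Section 3 constructs the monotone functions and classifies the solutions for $\mu=0$ (Theorem 1). It then shows that singularities are typical for $\mu>0$ (Theorem 2), finds the time at which they appear (Theorem 3), and treats the initial data of [12].

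## 2. Basic equations

We set $8\pi G=c=1$ and take a flat FLRW metric, with
$$f(R)=R+\lambda R^2-\sigma\mu/R,\qquad \lambda>0,\quad\mu\ge0,\quad\sigma=\pm1 .$$
Write $M^2=1/(6\lambda)$, $F=f_R$ and $U=(RF-f)/2=\lambda R^2/2+\sigma\mu/R$. The cosmological equations are
$$H^2F+H\dot F=r+\frac U3,\qquad \dot H=\frac R6-2H^2,\qquad \dot L=HL-1, \tag{1}$$
where
$$r=\rho/3=C^2L^{-\alpha}+r_m,\qquad r_m\propto a^{-3},\qquad \alpha=4-2\gamma .$$
We assume $C>0$ and $1\le\gamma<2$, and put $\beta=2-\alpha$.

Initial data consist of $H>0$, $L>0$, $r_m\ge0$ and $R$, with $a(0)=1$. For $\mu>0$ we take the branch $R>0$, $f_{RR}>0$. When $\sigma=+1$ this means $R>R_c=(\mu/\lambda)^{1/3}$. The maximal interval of existence is $[0,t_s)$.

Let $\tau=\int_0^t dt/L$, and let a prime denote $d/d\tau$. Then $L/a=L(0)e^{-\tau}$. Hence $L$ equals the event horizon $a\int_t^{t_s}dt/a$ exactly when $\tau\to\infty$, which is the criterion of [5].

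Introduce
$$q=HL,\quad P=\frac{RL^2}6,\quad m=M^2L^2,\quad \theta=\sigma\mu\lambda^2m^3,\quad \Phi=\frac m2(F-1)=P+\frac{\theta}{2P^2},$$
and $K=rL^2=K_d+K_m$, where $K_d=C^2L^\beta$. Then $f_{RR}=2\lambda(1-\theta/P^3)$, and (1) becomes
$$\begin{aligned}
q'&=P-q^2-q, & \Phi'&=\frac{m(K-q^2)}{2q}+(q-2)\Phi+\frac{P^2+2\theta/P}{2q},\\
L'&=(q-1)L, & K_m'&=-(q+2)K_m .
\end{aligned}\tag{2}$$
For $\mu=0$ we also use the equivalent forms
$$2H\ddot H-\dot H^2+6H^2\dot H+M^2(H^2-r)=0, \tag{3}$$
$$2qq''-q'^2+4qq'-3q^2(q^2-1)+m(q^2-K)=0. \tag{4}$$

In terms of $z=1/a-1$, Eq. (1) gives
$$H_{zz}=\frac{\rho+U-3H^2F}{18H^3(1+z)^2f_{RR}}-\frac{(1+z)H_z^2-3HH_z}{(1+z)H}.$$
In [12] the last term is printed with the opposite sign. To see the effect, take $\gamma=C=1$ and $\mu=0$, and perturb de Sitter space by $\delta H\propto a^\kappa$. The correct equation gives $(\kappa^2+3\kappa+m)(\kappa-1)+m=0$, so
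$$\kappa=0,\qquad \kappa=-1\pm\sqrt{4-m}. \tag{5}$$
The printed equation replaces $3\kappa$ by $-3\kappa$. Its nonzero roots are $2\pm\sqrt{1-m}$, so its oscillations grow as $a^2$.

Two auxiliary functions will be useful:
$$X=H+\frac{r+U/3}{H},\qquad Z=M^2L^3X=m\Big(q+\frac Kq\Big)+\frac{P^2+2\theta/P}{q}.$$
Since $X=H+HF+\dot F$ and $\dot U=R\dot F/2$, we have
$$\dot X=\frac{\dot r}H+2r-2H^2+\frac{\sigma\mu}{2R}, \tag{6}$$
$$Z'=3(q-1)Z+m\big[K_d(\alpha/q+\beta)-K_m-2q^2\big]+3\theta/P. \tag{7}$$

**Lemma 1.** *Suppose $t_s<\infty$ and $U\ge0$ near $t_s$. Then either $L\to0$, or $\mu>0$, $\sigma=+1$ and $R\to R_c$.*

*Proof.* The function $L+t$ increases, so $L$ has a limit. Suppose the limit is not zero. Then $r$ and $1/L$ are bounded, and $\dot r/H\le\alpha X/L$, so (6) bounds $X$. This bounds in turn $H$, $L$, $1/H$, $R$ and $\dot F$. The state therefore converges, and the solution extends unless $f_{RR}=0$ at the limit. ∎

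**Lemma 2.** *Let $\theta\ge0$. The region $\{q<1/4,\ Z<1/4\}$ is forward invariant, and $t_s<\infty$ in it. Given any $H,R,r_m$, the data lie in this region for all sufficiently small $L$.*

*Proof.* For $q\le1$, Eqs. (2) and (7) give
$$Z'\le(3q-1)Z,\qquad q'\le\sqrt{qZ}-q^2-q. \tag{8}$$
This proves invariance, and $\dot L<-3/4$ in the region. For fixed $H,R,r_m$ we have $q=O(L)$ and $Z=O(L^{3-\alpha})$ as $L\to0$. ∎

## 3. Analysis of the model

### Monotone functions

We distinguish two cases, which together include all parameters with $\mu=0$.

- **Case A:** $\mu=0$, and either $\gamma>1$ or $C\le1$.
- **Case B:** $\gamma=1$, and either $\mu=0$, $C>1$, or $\mu>0$, $\sigma=+1$, $C\ge1$.

The first function is
$$I=\frac{2qq'+q\theta/P^2}{q+1}+4\big(q-\ln(1+q)\big)+\frac m2-\frac32\ln m .$$
Differentiating with (2) gives
$$I'=D_0+\frac{m(K-1)}{q+1}+\frac{\theta}{P^2(q+1)}\Big[\frac{2q+3}{q+1}P+q^2-3q\Big], \tag{9}$$
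where
$$D_0=\frac{q+3}{(q+1)^2}\,q'^2+3(q-1)^2(q+1).$$

For the second function let $\mu=0$. Given constants $n,g_0$ and functions $\chi(q),d(q)$, put
$$G=L^{-n}\Big[\frac{q'^2}q+2q\chi q'+d+m\Big(q+\frac Kq+g_0\Big)\Big].$$
Eq. (4) gives
$$\begin{aligned}
L^nG'={}&-\Big[\frac{4+n(q-1)}q-3\chi-2q\chi_q\Big]q'^2+\big[3(q^2-1)-4q\chi-2nq(q-1)\chi+d_q\big]q'\\
&+3\chi q^2(q^2-1)-n(q-1)d\\
&+m\Big[\frac{K'}q-(n-2)(q-1)\Big(q+\frac Kq+g_0\Big)-\chi(q^2-K)\Big].
\end{aligned}\tag{10}$$
Let $V$ be $G$ with
$$n=3,\qquad g_0=-4,\qquad \chi=\frac{4q-q^2-1}{q(q+1)},\qquad d=q^3-2q^2+5q-2 .$$
With this choice the terms without $m$ are minus a sum of squares:
$$L^3V'=-Q+m\Big[\frac{K'}q+(K-1)\Big(\frac6{q+1}-2\Big)\Big],$$
$$Q=6\Big[\frac{qq'}{q+1}-(q-1)^2\Big]^2+\frac{2(2q-1)^2q'^2}{q(q+1)^2}.$$

For $\gamma>1$ let $L_*=C^{-1/(\gamma-1)}$, the radius at which $K_d=1$. For $\gamma=1$ let $L_*=\infty$. Put $s=(L/L_*)^3$ and define
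$$\mathcal L=V-\frac{2I}{L_*^3}+M^2g(L),\qquad L^2\frac{dg}{dL}=\frac{(K_d-1)(3-s)}2-\beta K_d .$$
For $\gamma=C=1$ we take $g=0$, so that $\mathcal L=V$. Combining the identities above gives
$$\begin{aligned}
L^3\mathcal L'={}&-Q-2sD_0-mK_m\frac{3q^2-q+2+2sq}{q(q+1)}\\
&+m(K_d-1)(1-s)+m(q-1)^2\Big[\frac{(K_d-1)(3-s)}{2(q+1)}-\frac{\beta K_d}q\Big].
\end{aligned}\tag{11}$$

**Lemma 3.** *In case A, $\mathcal L'\le0$, and $\mathcal L$ is constant only on the de Sitter solutions $q=K_d=1$, $K_m=0$. In case B, $I'>0$, and $I'$ has a positive lower bound when $L$ ranges over a compact subset of $(0,\infty)$.*

*Proof.* In case A every term of (11) is plainly nonpositive, except the last one when $1<s<3$. There $K_d=s^{\beta/3}$, so $K_d-1\le K_d\ln K_d\le\beta K_d(s-1)/3$. Hence $(K_d-1)(3-s)/2\le\beta K_d/6$, and the last term is nonpositive too. If $\mathcal L'\equiv0$, then $Q\equiv0$ forces $q\equiv1$, and the other terms give $K_m=0$ and $K_d=1$.

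In case B put $\vartheta=\theta/P^3\in[0,1)$ and $p=P/(q+1)$. Then (9) reads
$$I'=(1-\vartheta)D_0+\vartheta D_1+\frac{m(K-1)}{q+1},$$
$$D_1=3(q+2)p^2-q(q+9)p+q^2(q+3)+3(q-1)^2(q+1).$$
Minimizing over $p$ gives
$$D_1\ge\frac{q^2(11q^2+42q-9)}{12(q+2)}+3(q-1)^2(q+1)>\frac1{10}.$$
Indeed, for $q\ge1/2$ the first term exceeds $1/10$. For $q\le1/2$ the two terms are at least $-1/10$ and $9/8$.

If $D_0\ge1$, it follows that $I'\ge1/10$. If $D_0\le1$, then $q$ and $P$ are bounded. On a compact range of $L$ this bounds $\vartheta$ below when $\mu>0$, and bounds $m(K-1)/(q+1)$ below when $C>1$. ∎

**Lemma 4.** *In cases A and B, suppose $L\to0$. Then either $q\to0$ and $t_s<\infty$, or we are in case B and $(q,P,m,K_m)\to(1,2,0,0)$. The data with the second behaviour have measure zero.*

*Proof.* We have $\tau\to\infty$ and $m,\,mK,\,\theta/P\to0$, the last because $\theta/P\le\theta^{2/3}$.

First we show that eventually $q<1$. In case A, for $q$ near 1,
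$$\mathcal L\ge cL^{-3}(1+q'^2)-O(|q'|+1/L)\to+\infty .$$
Since $\mathcal L$ does not increase, $q$ eventually stays away from 1. It lies below 1 because $L\to0$. In case B, at a point with $q'=0$, Eq. (2) gives
$$\Big(1-\frac\theta{P^3}\Big)q''=\frac{(q^2-1)(3q^2-m)+m(K-1)}{2q}+\frac{3\theta(2-q)}{2q^2(q+1)^2}.$$
This is positive for $q\ge1$ and small $m$. After a late upward crossing of $q=1$, the function $q$ would increase forever, contradicting $L\to0$.

At late times, (7) for $q\ge1/4$ and (8) for $q\le1/4$ now give
$$Z'\le-\tfrac14(1-q)Z+o(1). \tag{12}$$
Also $\liminf P\ge0$. This is automatic for $\mu>0$, and for $\mu=0$ we have $P'\ge|P|-m/2$ whenever $P\le0$.

Suppose $q$ tends neither to 0 nor to 1. Then there are $\tau_n\to\infty$ with $q(\tau_n)\to q_*\in(0,1)$ and $\limsup q'(\tau_n)\le0$. At these times $Z\le\psi(q_*)+o(1)$, where $\psi(q)=q(q+1)^2$. Choose $q_1\in(q_*,1)$ and $Z_1\in(\psi(q_*),\psi(q_1))$. By (8) and (12), the box $\{q<q_1,\ Z<Z_1\}$ is invariant at late times. In it $Z\to0$, and then $q\to0$, a contradiction.

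If $q\to0$, then $\dot L\to-1$, so $t_s<\infty$. If $q\to1$, then $Z'=o(1)(1+Z)$. Each late unit interval of $\tau$ contains a point with $q'=o(1)$, where $Z=4+o(1)$. Hence $Z\to4$ and $P\to2$.

For $\gamma=1$, system (2) is smooth in $(q,P,m,K_m)$ near $(1,2,0,0)$, with eigenvalues $1,0,-3,-3$. Every orbit converging to this point eventually lies in a local centre-stable manifold, which is a $C^1$ hypersurface [13]. The corresponding data therefore have measure zero. ∎

**Lemma 5.** *In cases A and B, suppose $t_s=\infty$ and $L$ tends neither to $0$ nor to $\infty$. Then we are in case A, and the solution converges to a de Sitter solution.*

*Proof.* Either $L$ has a finite positive limit, or it crosses a fixed interval downwards infinitely often. Since $(\ln L)'>-1$, in both situations there are infinitely many disjoint $\tau$-intervals of a fixed length on which $L$ stays in a compact subset of $(0,\infty)$. The integrals of $q=1+(\ln L)'$ over these intervals are bounded.

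In case B, Lemma 3 gives $I\to\infty$. On the intervals, $I=h'+2h+O(1)$ with $h=2q-2\ln(1+q)\in[0,2q]$. Integrating twice shows that the integrals of $h$ over the intervals diverge, a contradiction.

In case A, choose a point with bounded $q$ in each interval. At these points
$$\mathcal L=\frac{q'^2}{qL^3}+\frac{M^2K}{qL}+O(1+|q'|).$$
As $\mathcal L$ is bounded above, $q'$ and $1/q$ are bounded there. So the $\omega$-limit set is nonempty. The function $\mathcal L$ is constant on this invariant set, and by Lemma 3 the set consists of de Sitter points.

For $\gamma>1$ there is one such point. For $\gamma=1$ they exist only if $C=1$, and on them $\mathcal L=2/L^3-2M^2/L$ takes each value at most twice. A finite nonempty $\omega$-limit set is a single point, to which the solution converges. ∎

### The case $\mu=0$

**Theorem 1.** *Let $\mu=0$, $\lambda>0$, $C>0$ and $1\le\gamma<2$. Every solution has one of the following futures.*

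- **Collapse of the horizon:** *$t_s<\infty$, $L\sim t_s-t$, and $a$ has a finite limit.*
- **De Sitter:** *$t_s=\infty$, $H\to H_\infty>0$ and $L\to1/H_\infty$.*
- **Power law:** *$t_s=\infty$ and $tH\to C/(C-1)$.*
- **Little Rip:** *$t_s=\infty$ and $H/t\to(C^2-1)/(36\lambda)$.*
- **Spurious:** *$t_s=\infty$ and $L/a$ has a positive limit, so that $L$ is not the event horizon.*

*In the first four cases $L$ is the event horizon. The futures that occur are exactly these:*

| Parameters | Futures |
|---|---|
| $\gamma=1,\ C<1$ | collapse |
| $\gamma=1,\ C=1$ | collapse, de Sitter |
| $\gamma=1,\ C>1$ | collapse, power law, Little Rip (measure zero) |
| $1<\gamma<2$ | collapse, spurious, de Sitter (measure zero) |

*Collapse always occurs on a nonempty open set of data. With $\Delta=t_s-t$, its form is*
$$\begin{array}{ll}
\gamma=1: & H^2\sim M^2C^2\ln(1/\Delta);\\[4pt]
1<\gamma\le\frac32: & H\to H_s\in(0,\infty),\quad \dot H\sim\dfrac{M^2C^2}{2H_s}\displaystyle\int_0^t\Delta^{-\alpha}dt\to\infty;\\[8pt]
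\frac32<\gamma<2: & H\to H_s\in(0,\infty),\quad \dot H\text{ converges},\quad \ddot H\sim\dfrac{M^2C^2}{2H_s}\Delta^{-\alpha}.
\end{array}$$

*Proof.* By Lemmas 1 and 5 it remains to study $L\to0$ and $L\to\infty$, and then to show that the listed futures occur.

*Step 1: $L\to0$ and $q\to0$.* Here $L\sim\Delta$ and $H=o(1/\Delta)$. Put $u=\sqrt H$ and $w=\dot u+u^3$. Eq. (3) becomes
$$\dot w=\frac{M^2}4\Big(\frac r{u^3}-u\Big),\qquad r\sim C^2\Delta^{-\alpha}.$$
Since $u$ is integrable, $w$ has a limit in $(-\infty,+\infty]$.

Suppose the limit is finite. Then $u$ and $\dot u$ are bounded and converge. Integrability of $r/u^3$ forces $\lim u>0$ and $\alpha<1$. Eq. (3) then gives the stated form of $\ddot H$.

Suppose $w\to\infty$. At late times $\dot u>0$ wherever $u\le1$, so $u$ is bounded below. Hence $w=O(\int\Delta^{-\alpha}dt)$, which forces $\alpha\ge1$. If $\alpha<2$, then $w$ is integrable, $u$ converges, and $\dot H\sim2uw$ has the stated form.

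If $\alpha=2$, then $w=O(1/\Delta)$ and $u=O(\ln(1/\Delta))$. The equation for $w$ then gives $w\ge c/(\Delta\ln^3(1/\Delta))\gg u^3$, so $\dot u\sim w>0$. A bounded $u$ would give $w\ge c/\Delta$, which is not integrable. Thus $u\to\infty$ and $\Delta\dot u/u\to0$. L'Hôpital's rule gives $w\sim M^2C^2/(4\Delta u^3)$, that is, $d(H^2)/dt\sim M^2C^2/\Delta$.

In all three cases $H$ is integrable, so $a$ has a finite limit.

*Step 2: $L\to0$ and $q\to1$.* By Lemma 4, $\gamma=1$, $C>1$ and $X\sim4H^3/M^2$. Eq. (6) gives $\dot X\sim2(C^2-1)H^2$. So the derivative of $(M^2X/4)^{1/3}$ tends to $M^2(C^2-1)/6$. This is the Little Rip.

*Step 3: $L\to\infty$ implies $H,\dot H\to0$.* Let $\mathcal E=\dot H^2/H+M^2(H+r/H)$. Then $H\le\mathcal E/M^2$ and $|\dot H|\le\mathcal E/(2M)$, and (3) gives
$$\dot{\mathcal E}=-6\dot H^2+\frac{M^2\dot r}H,\qquad \frac d{dt}(2\dot H+3H^2)=\mathcal E-2M^2H. \tag{13}$$
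For small $\epsilon>0$ put
$$W=\mathcal E+2H\dot H+2H^3-\epsilon(2\dot H+3H^2).$$
We have $2H\dot H+\frac32H^3\ge-\frac23\dot H^2/H$ and $\frac12H^3-3\epsilon H^2\ge-\frac92\epsilon^2H$. Hence $\mathcal E/4\le W\le c(\mathcal E+\mathcal E^3)$, with $c$ independent of $\epsilon$. At late times
$$\dot W\le-3\dot H^2-M^2H^2+2\epsilon M^2H+M^2r+\Big(\frac\alpha L-\epsilon\Big)\mathcal E\le-\frac\epsilon2\mathcal E+2\epsilon^2M^2 .$$
Therefore $\limsup W=O(\epsilon)$. Letting $\epsilon\to0$ gives $\mathcal E\to0$.

*Step 4: $L\to\infty$ and $\gamma>1$.* By (13) and $\mathcal E\ge2M^2\sqrt r$, at late times
$$\frac d{dt}\Big(\ln L+\frac{2\dot H+3H^2}{2M^2}\Big)\ge\sqrt r-\frac1L\ge\frac C2L^{-\alpha/2}.$$
With Step 3 this gives $L\ge ct^{2/\alpha}$. Since $\alpha<2$, $\tau$ is bounded and the solution is spurious.

*Step 5: $L\to\infty$ and $\gamma=1$.* Let $\Xi=G/M^2$ with
$$n=2,\qquad g_0=-2C,\qquad\chi=\tfrac12(1-C/q),\qquad d=3q-Cq^2-q^3/3 .$$
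Put
$$\Xi_0=\frac{q'^2/m+(q-C)^2+K_m}q,\qquad \eta^2=\frac{1+q^2}m .$$
By Step 3, $\eta\to0$. Since $q\le\Xi_0+2C$, we have $\Xi=\Xi_0+O(\eta)(1+\Xi_0)$. The term linear in $q'$ in (10) vanishes, and the remaining terms give, at late times,
$$\Xi'\le-\frac{q+C}2\,\Xi_0+O\Big(\frac{1+q^4}m\Big)\le-(q+C)\Big(\frac\Xi3-O(\eta)\Big). \tag{14}$$
Since $\int q\,d\tau=\ln a\to\infty$, it follows that $\Xi_0\to0$, so $q\to C$.

For $C>1$ this is the power law, with $L\sim(C-1)t$ and $\tau\to\infty$. For $C<1$ it contradicts $L\to\infty$. For $C=1$ it gives $LV\to-2M^2$, so $V$ tends to zero from below. This is impossible because $V$ does not increase.

*Step 6: occurrence.* Lemmas 1 and 2 give an open set of collapsing solutions, and the de Sitter solutions are explicit.

Let $\gamma=1$ and $C>1$. If $\Xi_0$ is initially small and $m$ is large, then (14) keeps $\Xi_0$ small while $m$ grows. This gives power laws. On the centre manifold of $(1,2,0,0)$ one finds $m'=-(C^2-1)m^2/3+O(m^3)$. This gives Little Rips, which have measure zero by Lemma 4.

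Let $\gamma>1$. The eigenvalues at the de Sitter point are $-3$ and the roots of
$$\kappa^3+2\kappa^2+(m-3)\kappa-(\gamma-1)m=0. \tag{15}$$
One root is positive, so the data converging to this point have measure zero. Finally, $\mathcal L\to-\infty$ along $q=1$, $q'=K_m=0$, $L\to\infty$, whereas $\mathcal L$ is bounded below on $\{L=L_*,\ q\le1\}$. Such data with large $L$ can neither collapse nor approach de Sitter space, so they are spurious. ∎

The restriction $\gamma\ge1$ is necessary. For $0<\gamma<1$, a simple pair of roots of (15) crosses the imaginary axis transversally at $m=6/(1+\gamma)$. The Hopf bifurcation theorem then gives, for suitable $C$, solutions without matter in which $H$ is periodic and nonconstant.

### The case $\mu>0$

**Theorem 2.** *Let $\gamma=1$, $C\ge1$, $\sigma=+1$ and $0<27\mu\lambda^2<1$. For all initial data outside a set of measure zero, $t_s<\infty$, and either $L\to0$ or $R\to R_c$. On every solution with $t_s=\infty$, $H\to\infty$.*

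*Proof.* Suppose $t_s=\infty$. By Lemma 5, $L\to0$ or $L\to\infty$. From $R>R_c$ we get $\liminf H^2\ge R_c/12$. If $L\to\infty$, then (6) gives
$$\limsup\dot X\le-\frac{R_c}6+\frac\mu{2R_c}.$$
The right side is negative because $27\mu\lambda^2<1$, which contradicts $X>0$. So $L\to0$, and Lemmas 4 and 1 complete the proof. ∎

If a solution stops at $R=R_c$ with $L(t_s)>0$, then $L$ solves the local equation in (1), as in [12], but differs from the horizon integral cut off at $t_s$.

We now find the time to the singularity. Define
$$\Gamma(h)=96\int_0^hx^2(1-18\lambda x^2)\,dx=32h^3\Big(1-\frac{54}5\lambda h^2\Big).$$

**Theorem 3.** *Let $\gamma=C=1$. Fix $\lambda$ and initial data whose solution for $\mu=0$ has $R>0$ throughout and tends to de Sitter space with $18\lambda H_\infty^2<1$. For all small $\mu>0$, $t_s$ is finite. As $\mu\to0$:*

- *if $\sigma=+1$, the solution ends at $R=R_c$, and $\mu t_s\to\Gamma(H_\infty)$;*
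- *if $\sigma=-1$, the solution ends with $L\to0$, and $\mu t_s\to\frac{64}5(18\lambda)^{-3/2}-\Gamma(H_\infty)$.*

*Proof. Slow drift.* For $\mu=0$, system (2) has the line of equilibria $(q,P,K_m)=(1,2,0)$. Its transverse eigenvalues are $-3$ and $-1\pm\sqrt{4-m}$, so it is normally attracting for $m>3$.

We use Fenichel's theorem [14]: a compact normally attracting segment of equilibria persists under a small smooth perturbation as a locally invariant curve, which depends smoothly on the parameter. Nearby orbits approach orbits on this curve exponentially fast. Expanding (2), we find on the curve
$$\dot L=q-1=\frac{3\theta}{8(m-3)}+O(\mu^2),\qquad q'=O(\mu^2),\qquad K_m=0. \tag{16}$$
Equivalently, $\frac{d}{dt}\Gamma(1/L)=-\sigma\mu+O(\mu^2)$.

Since $R>0$ on the unperturbed solution, continuous dependence brings the perturbed solution close to this curve near $L=1/H_\infty$. Fix $m_1>3$ in the direction of the drift. The solution reaches $m=m_1$ at a time $t_1$ with
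$$\mu t_1\to\big|\Gamma(H_\infty)-\Gamma(M/\sqrt{m_1})\big|,$$
and at $t_1$ it satisfies (16) up to errors exponentially small in $1/\mu$. It remains to bound $t_s-t_1$.

*The end for $\sigma=+1$.* Take $m_1$ large, put $\epsilon=m_1^{-1/4}$, and then take $\mu$ small. Define
$$p=P-2,\qquad \xi=\Phi-2-\frac\theta8,\qquad\zeta=\frac{K-q^2}{2q}+\frac{3\theta}{8m},\qquad\Psi=p^2\Big(\frac12-\frac\theta{4P^2}\Big).$$
Consider the time after $t_1$ during which
$$|p|\le\tfrac12,\qquad m\zeta^2\le1,\qquad m\ge m_1/2,\qquad\theta\le8+\epsilon. \tag{17}$$
The quantity $\sqrt m\,K_m$ decreases, so $q-1=O(m^{-1/2})=O(\epsilon^2)$. From (2),
$$\xi'=m\zeta+\xi+\Psi+O(\epsilon^2),\qquad \zeta'=-(3+p)\zeta-p+O(1/m),\qquad\Psi'=p\xi'+O(\epsilon^2).$$
Using $\theta<P^3$ for $P\le2$ and $\theta\le8+\epsilon$ for $P\ge2$, we obtain
$$\Psi\ge\tfrac14|p|^3-O(\epsilon),\qquad p\xi-\Psi=p^2\Big(\frac12-\frac\theta{8P}\Big)\ge-O(\epsilon).$$
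Therefore $J=\Psi+m\zeta^2/2+2\zeta\xi$ satisfies
$$J'=-p\xi+p\Psi-(1+p)m\zeta^2+O(\epsilon^2)\le-\tfrac12J+O(\epsilon).$$
Since $J(t_1)\to0$ as $\mu\to0$, we get $p=O(\epsilon^{1/3})$ and $m\zeta^2=O(\epsilon)$. So the first two bounds in (17) are never attained. Neither is the third, because $I=m/2-\frac32\ln m+O(1)$ increases.

While $\theta\in[8+\epsilon/2,8+\epsilon]$, the inequality $P^3>\theta$ gives $q'=p+O(\epsilon^2)\ge c\epsilon$. As $q-1=O(\epsilon^2)$, this can last only for a $\tau$-time $O(\epsilon)$, during which $\theta$ changes by $O(\epsilon^3)$. So the fourth bound is not attained either.

Thus (17) holds until $t_s$. By (9), $I'\ge c\theta$, so $\dot I\ge c\mu I^{5/2}$ with $c$ independent of $m_1$ and $\mu$. It follows that $\mu(t_s-t_1)=O(m_1^{-3/2})$. Lemma 1 gives $R\to R_c$. Letting $m_1\to\infty$ proves the first claim.

*The end for $\sigma=-1$.* Take $m_1=3+\delta$ with $\delta$ small, and then take $\mu$ small. Eq. (1) is Eq. (3) with $r$ replaced by $r-e$, where
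$$e=\mu\Big(\frac1{3R}-\frac{H^2}{R^2}+\frac{2H\dot R}{R^3}\Big).$$
With $v=\sqrt q$ and $x=1-v$, the corresponding form of (4) is
$$x''+2x'+bx=\varphi,\qquad b=\Big(\frac{M^2}{H^2}-3\Big)\frac{v(1+v)(1+v^2)}4,\qquad \varphi=\frac{M^2L^4}{4v^3}(e-r_m).$$
Put $x_0=\mu\lambda^2/(2000\delta)$. By (16), the inequalities
$$x>x_0,\qquad x'+x>x_0,\qquad\dot H>0 \tag{18}$$
hold at $t_1$. While they hold, $b\le2\delta$ and $R>12H^2$. For small $\delta$, Eq. (1) also gives
$$Hf_{RR}\dot R\ge r-H^2-\frac\mu{3R}\ge4H^2x_0-\frac\mu{36H^2}>0.$$
So $\dot R>0$. This preserves $\dot H>0$ and gives $e\ge\mu/(4R)$. The matter part of $\varphi$ is at most $M^2r_m/(4H^4)=o(\mu)$ in modulus.

The second inequality in (18) preserves the first. Suppose it fails for a first time. There $q'=2v(x-x_0)\le1/2$, so $R\le18/L^2$, and
$$(x'+x)'=(1-b)(x-x_0)-bx_0+\varphi .$$
This is positive in each of the three possible situations:

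- if $q\le1/2$, the first term is bounded below by a positive constant;
- if $q\ge1/2$ and $H\ge M$, then $-bx_0\ge x_0/2$;
- if $q\ge1/2$ and $H\le M$, then $L\ge1/(2M)$, so $\varphi\ge\mu\lambda^2/512-o(\mu)>2\delta x_0$.

This is a contradiction, so (18) holds until $t_s$. Then $\dot L\le-x_0$, and $\mu(t_s-t_1)=O(\delta)$. Since $R$ increases, $U>0$, and Lemma 1 gives $L\to0$. Letting $\delta\to0$ proves the second claim, because $\Gamma(M/\sqrt3)=\frac{64}5(18\lambda)^{-3/2}$. ∎

### The initial data of [12]

We use units with $H(0)=1$. The next result covers all the initial data and all the values $\lambda>0$ used for $\gamma=1$ in the singularity tables of [12].

**Proposition.** *Let $\gamma=C=1$, $\mu=0$ and $0<\lambda\le0.005$. Let $\rho(0)=3$, with dark energy fraction $0.72$, and let $-0.84\le\dot H(0)\le-0.21$. Then $t_s=\infty$, $R>0$ throughout, and $H=H_\infty+O(1/a)$, where $0.6<H_\infty\le M/\sqrt{40}$. In particular, Theorem 3 applies to these data.*

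*Proof.* Put $k=\sqrt K$ and $j=(k-1/k)/2$. Then $k'=-(q+2)j$, $1\le k\le1.18$ and $0\le j\le0.165$. Let
$$x=q-k,\qquad y=x'+x,\qquad N=\frac{y^2+(m-4)x^2}q .$$
Initially $q=k=0.72^{-1/2}$, $m>46$, $\sqrt N<0.41$ and $I>17$.

Consider the time during which $N\le1/4$ and $m\ge40$. Then $|x|<0.1$, $0.9<q<1.28$ and $|x'|<0.67$. Eq. (4) gives
$$x''=\frac{x'^2}{2q}+\Big(\frac{k'}q-2+j\Big)x'-\frac{m(q+k)}{2q}x+S,$$
$$S(q,k)=\tfrac32q(q^2-1)+(q+2)j(2-j)+\tfrac12(q+2)^2j\big(j/q-1-k^{-2}\big).$$
In this range $0<S_q<6$, and
$$0\le S_0:=S(k,k)=2jk(k-1)+\frac{j^2(k+2)(k+6)}{2k}\le14j^2 .$$
Hence $|S-S_0-3x|\le3|x|$. Differentiating $N$ gives
$$\begin{aligned}
qN'={}&-2y^2-2(m-4)x^2+2y(S-3x)-\frac{j(2-q)+x}q\,x'^2\\
&+mx^2\Big[\frac{x+(q+2)j}q+2(q-1)\Big]+2jxx'+\frac{3x^2q'}q .
\end{aligned}$$
The square bracket is at most $1.2$, so
$$qN'\le2|y|S_0-1.8y^2+7|xy|-21x^2\le2|y|S_0 .$$
Since $j'\le-2.4j$, the total increase of $\sqrt N$ is at most $\int S_0q^{-1/2}d\tau<0.085$. So $N$ stays below $1/4$.

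At a first time with $m=40$ we would have $q\le1$ and $q'<0.67$, hence $I<16.4$. This contradicts $I'\ge0$ from (9). Both bounds therefore hold until $t_s$, and Theorem 1 gives convergence to de Sitter space. Also $P=x'+k'+q^2+q>0$.

The deviations $(q-1,P-2,K_m)$ satisfy a linear system whose matrix tends to one with eigenvalues $-3$ and $-1\pm i\sqrt{m_\infty-4}$. They decay exponentially, so the matrix converges exponentially too. The deviations are then $O(e^{-\tau})=O(1/a)$, and so is $H-H_\infty$.

Finally, $-2M^2H_\infty<V(\infty)\le V(0)<-1.5M^2/L(0)$, which gives $H_\infty>0.6$. ∎

For these data both limits in Theorem 3 exceed 6. The singularity times reported in [12] for $\gamma=1$ lie between $0.6$ and $2.4$ for $0\le\mu\le0.003$. The Proposition excludes the entries with $\mu=0$, and Theorem 3 gives $t_s>6/\mu$ for sufficiently small $\mu$.

## 4. Concluding remarks

We have classified the future of Tsallis holographic dark energy with event horizon cutoff in $R+\lambda R^2$ gravity, for all $\lambda>0$, $C>0$, $1\le\gamma<2$ and all expanding initial data. The $R^2$ term replaces the Big Rip by a singularity at finite scale factor, where $H^2$ diverges only logarithmically. The same singularity occurs on an open set of data for $\gamma=1$ and $C\ge1$, where GR has none. So in this model the $R^2$ term can create a singularity as well as weaken one.

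For $\mu>0$, Theorem 2 proves in its parameter range that singularities are typical, as was suggested in [12]. Their origin is different, however. For the data of [12] with $\gamma=1$ and small $\mu$, the oscillations are damped, and the solution drifts through nearly de Sitter states for a time of order $1/\mu$. It ends at a zero of $f_{RR}$ for $\sigma=+1$, and with the collapse of the horizon for $\sigma=-1$.

The lifetime law is asymptotic, and we have not bounded its error at a given value of $\mu$. A full classification for $\mu>0$ remains open, as does one for $\gamma<1$, where periodic solutions appear. The observational fits of [12] should be rechecked with the corrected equation.
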